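\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\FF}{\mathscr F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cod}{\codim_{\FF_e}}
\newcommand{\muF}{\mu_{\FF}}
\newcommand{\p}{\partial}

\title{A converse to the Mond inequality for wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mond inequality for wave fronts bounds the frontal codimension by the frontal Milnor number. Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha proved it in the frontal nice dimensions and in corank $1$. We prove a converse with no restriction on dimension or corank: the frontal Milnor number of an $n$-dimensional wave front is at most $C_n$ times its frontal codimension, where $C_n$ depends only on $n$. In corank $1$ the constant $(n+2)^3$ suffices, and no constant independent of $n$ does. We also find the exact range of the Mond inequality itself. It holds for all wave fronts admitting a stabilisation if and only if $n\le7$, and for all those of corank at most $2$ if and only if $n\le8$.
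\end{abstract}

\maketitle

\section{Introduction}

The Tjurina and Milnor numbers of an isolated hypersurface singularity in $n$ variables control each other:
\[
\tau\le\mu\le n\tau .
\]
The first inequality is immediate, and Liu \cite{Liu} deduced the second from the Brian\c con--Skoda theorem. The Mond conjecture \cite{Mond} transfers the first one to map germs $(\C^n,S)\to(\C^{n+1},0)$, with the $\mathscr A_e$-codimension in place of $\tau$ and the image Milnor number in place of $\mu$. It is classical for $n\le2$, and Rim\'anyi \cite{Rim} has recently proved it for corank $1$ monogerms with $n=3$. Its analogue for discriminants is a theorem of Damon and Mond \cite{DM}.

We are concerned with the frontal version, formulated in \cite{MNO1}. A germ $f\colon(\C^n,S)\to(\C^{n+1},0)$, with $S$ finite, is a \textbf{frontal} if it lifts to an integral map into $PT^*\C^{n+1}$. It is a \textbf{wave front} if this lift is an immersion. Its frontal codimension $\cod(f)$ is the dimension of the space of infinitesimal frontal deformations modulo the trivial ones, and $f$ is $\FF$-finite if this number is finite. A \textbf{stabilisation} is a frontal unfolding $(f_t,t)$ such that $f_t$ is stable as a frontal for $t\ne0$. The image of $f_t$ in a Milnor ball is then homotopy equivalent to a wedge of $n$-spheres, whose number is the frontal Milnor number $\muF(f)$. Throughout the paper, wave fronts are assumed to be finite and $\FF$-finite. The corank of a multigerm is the largest corank of a branch.

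Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite[Theorem 4.11]{MNO3} proved that a wave front satisfies
\begin{equation}\label{eq:mond}
\cod(f)\le\muF(f),
\end{equation}
with equality in the quasihomogeneous case, if it has corank $1$ or if $(n,n+1)$ are frontal nice dimensions. The latter condition forces $n\le5$. Their reduction to \cite{DM} also covers corank $2$ for $n=6$. This leaves open how much larger than $\cod(f)$ the number $\muF(f)$ can be, and whether \eqref{eq:mond} holds whenever $\muF(f)$ is defined.

Our first two results show that the two invariants are comparable.

\begin{theorem}\label{thm:general}
For every $n\ge1$ there is a constant $C_n$ with the following property. Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be a wave front and $(f_t,t)$ any $1$-parameter frontal unfolding. Then the image of $f_t$ in a Milnor ball is homotopy equivalent to a wedge of at most $C_n\cod(f)$ spheres. In particular, if $f$ admits a stabilisation,
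\[
\muF(f)\le C_n\cod(f).
\]
\end{theorem}

The constant does not depend on the multiplicity of $f$ or on the number of its branches. In corank $1$, where \eqref{eq:mond} holds in every dimension, it can be taken polynomial in $n$.

\begin{theorem}\label{thm:corank}
Every wave front $f\colon(\C^n,S)\to(\C^{n+1},0)$ of corank at most $1$ satisfies
\[
\cod(f)\le\muF(f)\le(n+2)^3\cod(f).
\]
\end{theorem}

\begin{example}\label{ex:growth}
Let $h\in\OO_n$ have an isolated singularity, and let $f$ be the bigerm with branches $x\mapsto(x,0)$ and $x\mapsto(x,h(x))$. Replacing $h$ by $h+t$ gives a stabilisation. Formulas \eqref{eq:codim} and \eqref{eq:siersma} below give $\cod(f)=\tau(h)$ and $\muF(f)=\mu(h)$.

The function $x_1^5+x_2^5+x_1^3x_2^3$ has $\mu=16$ and $\tau=15$, so it acts on its Milnor algebra with one Jordan block of size $2$ and fourteen of size $1$. Let $h$ be the sum of $l=\lfloor n/2\rfloor$ copies of it in separate variables, plus a square if $n$ is odd. Then $\mu(h)=16^l$. By the Clebsch--Gordan rule, the number $\tau(h)$ of Jordan blocks of $h$ is the sum of the coefficients of $1$ and $u$ in $(14+u+u^{-1})^l$, which is $O(16^l/\sqrt l)$. Hence the best constants in both theorems grow at least like $\sqrt n$.
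\end{example}

Our third result gives the exact range of \eqref{eq:mond}.

\begin{theorem}\label{thm:range}
Fix $n\ge1$ and $k\ge0$. The inequality \eqref{eq:mond} holds for all wave fronts $(\C^n,S)\to(\C^{n+1},0)$ of corank at most $k$ that admit a stabilisation if and only if
\[
n\le7,\qquad\text{or}\qquad n=8\text{ and }k\le2,\qquad\text{or}\qquad k\le1 .
\]
In these cases it is an equality for quasihomogeneous $f$. In every other case there is such a wave front with $\muF(f)=0<\cod(f)$.
\end{theorem}

The closest earlier results to Theorems \ref{thm:general} and \ref{thm:corank} are due to Breva Ribes and Oset Sinha \cite{BO}. They bound the quotient of the image Milnor number by the $\mathscr A_e$-codimension for plane curves and for augmentations, using the corresponding bounds for functions. For a general wave front the Jacobian module needs arbitrarily many generators, so Liu's argument does not apply to it.

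In \S\ref{sec:lower} we prove a Lech-type inequality for modules which is independent of the number of generators. It rests on comparing Frobenius powers with ordinary powers, a technique of Watanabe and Yoshida \cite{WY} that Ma and Zuo \cite{MZ} applied to $\mu/\tau$. In \S\ref{sec:upper} we combine it with a uniform \L ojasiewicz inequality, obtained by an ultraproduct argument in the manner of \cite{DS}. In \S\ref{sec:corank} we treat corank $1$ by running a version of Liu's argument on a determinantal curve. Theorem \ref{thm:range} is proved in \S\ref{sec:range}. Its counterexamples are built from the topologically trivial unfoldings studied by Wirthm\"uller \cite{Wir} and Damon \cite{Damon}.

We do not determine the optimal constants. In corank at least $2$, our proof gives no explicit value for $C_n$.

\section{Wave fronts and their invariants}

We write $d=n+1$ and $R=\OO_d$, with coordinates $y_1,\dots,y_d$, and we denote length by $\ell$. We fix a wave front $f$ and a $1$-parameter frontal unfolding $F=(f_t,t)$, and we let $X_t$ be the image of $f_t$. For a module $N$ over $\OO=\C\{y,t\}$, we write $N_t$ for the restriction of a representative to $\C^d\times\{t\}$.

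\subsection{Generating families}
A branch $i\in S$ of corank $k_i\le n$ has a \textbf{generating family} $\Phi_i(z,y,t)$, with $z\in\C^{k_i}$; see \cite[Chapters 19--21]{AGV} and \cite[\S2.3]{MNO3}. For fixed $t$, the map $(\Phi_i,\p_z\Phi_i)$ is a submersion. The branch of $f_t$ is the projection of its zero set to $\C^d$, and the integral lift is given by the covector $\p_y\Phi_i$. The function $\varphi_i=\Phi_i(\cdot,0,0)$ has order at least $3$, and it has an isolated singularity because $f$ is finite. Conversely, such families define a finite Legendrian map germ together with a frontal unfolding.

The algebra
\[
Q=\prod_{i\in S}\C\{z,y,t\}/(\p_z\Phi_i)
\]
is free of finite rank $r$ over $\OO$. Let $\Phi,H\in Q$ have components $\Phi_i$ and $\det(\p_z^2\Phi_i)$ respectively, the empty determinant being $1$. Then $Q/\Phi Q$ is the ring of the source of $F$, and the norm $G\in\OO$ of $\Phi$ is an equation of the image of $F$. We set $g_t=G(\cdot,t)$ and $g=g_0$. Since $G$ is the product of the critical values of the functions $\Phi_i(\cdot,y,t)$, every vector field $\xi=\sum\xi_j\p_{y_j}$ satisfies
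\begin{equation}\label{eq:trace}
\frac{\xi(G)}{G}=\tr\frac{\xi(\Phi)}{\Phi}.
\end{equation}

By a theorem of Scheja and Storch \cite{SS}, there is a linear form $\Res\colon Q\to\OO$ such that the pairing $\Res(ab)$ is perfect and $\tr(a)=\Res(Ha)$. Both properties survive base change.

\begin{lemma}\label{lem:hess}
Let $V$ be an $\OO$-algebra, $Q_V=Q\otimes V$ and $a\in V$. If there is a $V$-linear form $\lambda$ on $Q_V$ such that $a\tr(c)=\lambda(c\Phi)$ for all $c$, then $aH\in\Phi Q_V$.
\end{lemma}

\begin{proof}
Write $\lambda=\Res(b\,\cdot)$. Then $\Res((aH-b\Phi)c)=0$ for all $c$.
\end{proof}

\subsection{Frontal codimension and frontal Milnor number}
Consider
\[
A\colon Q\oplus\OO^d\to Q,\qquad A(c,\xi)=c\Phi-\xi(\Phi),\qquad T=\coker A .
\]
Contraction with the contact form identifies the infinitesimal deformations of a Legendrian immersion, modulo vector fields on the source, with the functions on the source. Under this identification a vector field $\xi$ on the target becomes $\xi(\Phi)$. Hence
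\begin{equation}\label{eq:codim}
\cod(f)=\ell(T_0);
\end{equation}
see \cite[\S3]{MNO2} and \cite[Corollary 3.3]{MNO3}.

By the \textbf{singularities over} $(y,t)$ we mean the singular points of the hypersurfaces $\Phi_i(\cdot,y,t)=0$, where a zero of $\Phi_i$ with $k_i=0$ counts as an $A_1$ point. The fibre of $Q/\Phi Q$ at $(y,t)$ is the product of their Tjurina algebras. The germ of $f_t$ at $y$ is stable if and only if $T$ vanishes at $(y,t)$, that is, if and only if the $\p_{y_j}\Phi$ span this product. In that case the Tjurina numbers add up to at most $d$.

Since $f$ is stable outside the origin, $F$ is locally trivial along $X_0\setminus\{0\}$. There $t$ is a submersion on the strata of the canonical Whitney stratification of $G=0$, and this stratification satisfies Thom's condition for $G$ \cite{BMM}. Thus the family $g_t$ is topologically trivial along the boundary of a Milnor ball $\mathbb B$. Its critical points in $\mathbb B\setminus X_t$ tend to $0$ with $t$ and are finite in number. By Siersma's theorem \cite[Theorem 2.3]{Siersma}, for small $t\ne0$ the space $X_t\cap\mathbb B$ is homotopy equivalent to a wedge of
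\begin{equation}\label{eq:siersma}
\mu(F)=\sum_{y\in\mathbb B\setminus X_t}\mu(g_t;y)
\end{equation}
spheres of dimension $n$. If $F$ is a stabilisation, this number is $\muF(f)$. As usual, it does not depend on the stabilisation, because the stable members of a versal unfolding form a connected set.

\subsection{A Jacobian module}
We add one row to $A$ and define
\[
B\colon Q\oplus\OO^d\to Q\oplus\OO,\qquad B(c,\xi)=(A(c,\xi),\tr c),\qquad M=\coker B .
\]
If $\varepsilon\in M$ is the class of $(0,1)$, then $M/\OO\varepsilon=T$. The next statement is the argument of \cite{DM,MNO3} in our notation.

\begin{proposition}\label{prop:DM}
Let $F$ be a stabilisation such that all singularities over points $(y,t)\ne0$ are quasihomogeneous. Then $\muF(f)=\ell(M_0)\ge\cod(f)$, with equality if $f$ is quasihomogeneous.
\end{proposition}

\begin{proof}
Outside $X_t$ the element $\Phi$ is invertible, and \eqref{eq:trace} identifies $M_t$ with the Jacobian algebra of $g_t$. Let $y\in X_t$ with $(y,t)\ne0$. The fibre of $M$ at $(y,t)$ is generated by $\varepsilon$. In the fibre of $Q$, let $c$ be the idempotent of a singularity over $(y,t)$. Then $c\Phi=0$ by quasihomogeneity, and $\tr c$ is a nonzero Milnor number. Hence $M$ vanishes at $(y,t)$.

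It follows that $M_0$ has finite length. As $B$ has size $(r+1)\times(r+d)$, the Buchsbaum--Rim complex \cite{BR} is a free resolution of $M$ of length $d$. Therefore $M$ is free over $\C\{t\}$, and $\ell(M_0)=\muF(f)$ by \eqref{eq:siersma}. The inequality follows from \eqref{eq:codim}.

If $f$ is quasihomogeneous, its Euler field $\xi$ satisfies $\xi(g)=ag$ with $a$ a unit. Since $\xi$ is tangent to $X_0$, we have $\xi(\Phi)=c\Phi$ for some $c\in Q_0$. Then $B(c,\xi)=(0,a)$, so $M_0=T_0$.
\end{proof}

\section{A lower bound for the frontal codimension}\label{sec:lower}

The module $T_0$ has a presentation with $d$ more relations than generators. We show that this alone bounds its length from below. For an ideal $\fa\subset R$ of finite colength, $e(\fa)$ denotes its Samuel multiplicity and $|\fa|$ the norm of a set of generators. The multiplier ideal $\mathcal J(\fa^x)$ consists of the germs $a$ such that $|a|^2/|\fa|^{2x}$ is integrable near $0$.

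\begin{proposition}\label{prop:lech}
Let $U\subset R^r$ be a submodule of finite colength $\tau>0$ generated by $r+d$ elements, and let $\fa$ be the zeroth Fitting ideal of $R^r/U$. Then, for every rational $x>0$,
\[
x^{-d}\,\ell\bigl(R/\mathcal J(\fa^x)\bigr)\le\frac{e(\fa)}{d!}\le\Bigl(1+\frac1n\Bigr)^n\tau .
\]
\end{proposition}

\begin{proof}
By Nakayama's lemma we may take the generators of $U$ to be polynomial. Choose a reduction $\mathfrak q$ of $\fa$ generated by $d$ polynomials, so that $e(\fa)=\ell(R/\mathfrak q)$ and $\mathfrak q\fa^l=\fa^{l+1}$ for some $l$. The colengths of $U$, $\mathfrak q$, $\mathfrak q\fa^l$, $\fa^{l+1}$ and $\mathcal J(\fa^x)$ are determined by the ranks of finitely many matrices. Hence the three numbers in the statement are preserved by a general reduction to characteristic $p\gg0$. We may therefore work in a power series ring $R$ over a finite field. Let $q$ run over the powers of $p$. The Frobenius map is flat, so raising the entries of a presentation to the power $q$ multiplies the length of its cokernel by $q^d$.

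The reduction of $\mathcal J(\fa^x)$ is the test ideal $\mathfrak j$ of $\fa^x$ \cite[Theorem 6.8]{HY}, which satisfies $\fa^{\lceil xq\rceil}\subset\mathfrak j^{[q]}$ \cite[\S2]{BMS}. Thus $q^d\ell(R/\mathfrak j)\le\ell(R/\fa^{\lceil xq\rceil})$. Letting $q\to\infty$ gives the first inequality.

For the second, let $U^{[q]}$ be generated by the entrywise $q$-th powers of the generators of $U$, and put $U'=\fa^jU^{[q]}$ with $j\ge1$. Counting generators gives
\begin{equation}\label{eq:above}
\ell(R^r/U')\le q^d\tau+(r+d)\,\ell(R/\fa^j).
\end{equation}
Let $\fb_i$ be the ideal of $i$-th coordinates of those elements of $U'$ whose first $i-1$ coordinates vanish. Then $\ell(R^r/U')=\sum_i\ell(R/\fb_i)$. Taking determinants of triangular matrices shows that $\fb_1\cdots\fb_r\subset\fa^{rj+q}$.

We now use Lech's inequality $e(\fb)\le d!\,\ell(R/\fb)$ \cite{Lech}, convexity, and the Minkowski inequality $e(\fb\fb')^{1/d}\le e(\fb)^{1/d}+e(\fb')^{1/d}$ \cite[\S17.7]{HS}:
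\begin{align*}
d!\,\ell(R^r/U')&\ge\sum_ie(\fb_i)\ge r^{1-d}\Bigl(\sum_ie(\fb_i)^{1/d}\Bigr)^d\\
&\ge r^{1-d}(rj+q)^de(\fa)\ge(rj^d+dj^{d-1}q)\,e(\fa).
\end{align*}
Compare this with \eqref{eq:above}, divide by $q^d$, and let $q\to\infty$ with $j/q\to u>0$. The terms containing $r$ cancel, leaving
\[
d!\,\tau\ge d\,u^{d-1}(1-u)\,e(\fa).
\]
The choice $u=n/d$ gives the result.
\end{proof}

From now on, $\mathfrak A\subset\OO$ is the ideal of maximal minors of $A$, the ideal $\fa\subset R$ is its restriction to $t=0$, and $\tau=\cod(f)$. If $\tau=0$, then $F$ is trivial and $\mu(F)=0$. In the next two sections we assume $\tau>0$, so that Proposition \ref{prop:lech} applies to $\fa$.

\section{An upper bound for the frontal Milnor number}\label{sec:upper}

To prove Theorem \ref{thm:general}, we show that the nonzero critical values of $g_t$ are bounded below by a power of $\mathfrak A$ whose exponent depends only on $n$. The uniformity comes from the following lemma.

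\begin{lemma}\label{lem:uniform}
Given $k\ge0$ and $d\ge1$, there is an integer $N(k,d)$ with the following property. Let $V=\C[[s]]$, let $\Phi\in V[[z_1,\dots,z_k]]$ have Hessian determinant $H$, and put $I=(\Phi,\p_z\Phi)$. Assume that $W=V[[z]]/I$ has finite length and that, for some integer $w\ge1$,
\begin{enumerate}
\item $s^wH\in I$;
\item $s^wW$ is contained in a $V$-submodule of $W$ generated by $d$ elements.
\end{enumerate}
Then $s^{N(k,d)w}W=0$.
\end{lemma}

\begin{proof}
If $k=0$, then $H=1$ and we take $N=1$. Let $k\ge1$ and suppose that no $N$ works. For data as in the statement with $W\ne0$, let $b$ be the largest integer such that $s^{(k+1)b}\notin I$. There is a sequence of such data, indexed by $\nu$, with $b_\nu\ge1$ and $b_\nu/w_\nu\to\infty$. Each of them satisfies $s^{(2k+2)b}\in I$.

The Brian\c con--Skoda theorem \cite[Chapter 13]{HS} gives $\overline{I^{k+1}}\subset I$, so $s^b$ is not integral over $I$. Hence there is a formal arc along which $I$ has larger order than $s^b$. We replace $s$ by a power of itself, which multiplies $b$ and $w$ by the same integer, and we translate $z$ along this arc. We may then assume that $\Phi(0)$ and $\p_z\Phi(0)$ are divisible by $s^b$.

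\emph{Passing to the limit.} Fix a nonprincipal ultrafilter on the indices. For a sequence $x=(x_\nu)$ in $\C((s))$, put $v(x)=\lim\ord(x_\nu)/b_\nu$. The sequences with $v\ge0$, modulo those with $v=\infty$, form a valuation ring $O$ of rank one, which is complete, as every metric ultraproduct is. Let $\mathfrak p$ be its maximal ideal. Its residue field has characteristic $0$, so $O$ contains a coefficient field $K$. The element $(s^{w_\nu})$ is a unit of $O$, and $\pi=(s^{b_\nu})$ has $v(\pi)=1$.

Taking classes coefficient by coefficient defines a ring homomorphism from $\prod_\nu V[[z]]$ to $O[[z]]$ which commutes with $\p_z$. We obtain $\Phi\in O[[z]]$ with $\Phi(0),\p_z\Phi(0)\in\mathfrak p$ and
\begin{equation}\label{eq:limit}
H\in(\Phi,\p_z\Phi),\qquad \pi^{2k+2}\in(\Phi,\p_z\Phi).
\end{equation}
Let $\varphi\in(z)^2K[[z]]$ be the reduction of $\Phi$ modulo $\mathfrak p$. By (2), every quotient $K[[z]]/((\varphi,\p_z\varphi)+(z)^j)$ has dimension at most $d$. Thus $\varphi$ has finite Tjurina number, and hence finite Milnor number $m\ge1$. Let $\phi_1,\dots,\phi_m$ be a monomial basis of its Milnor algebra.

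\emph{A normal form.} We claim that a change of coordinates over $O$ gives
\[
\Phi=\varphi+\sum_ju_j\phi_j,\qquad u_j\in\mathfrak p .
\]
Write $\Phi=\varphi+\psi+\psi'$, where $\psi$ is a polynomial with coefficients in $\mathfrak p$ and $\psi'\in(z)^{2m+1}$. Since $(z)^m\subset(\p_z\varphi)$, an error $\psi'\in(z)^l$ with $l>2m$ equals $\eta\cdot\p_z\varphi$ for some $\eta$ with entries in $(z)^{l-m}$. The substitution $z\mapsto z-\eta$ replaces it by an error in $(z)^{l+1}$. Iterating, we transform $\varphi+\psi'$ into $\varphi$.

The finitely many coefficients of $\psi$ are multiples of one nonzero $\varpi\in\mathfrak p$, so now $\Phi\in\varphi+\varpi O[[z]]$. An error in $\varpi^lO[[z]]$ can be written as $\varpi^l(\eta\cdot\p_z\varphi+\sum a_j\phi_j)$ with $a_j\in O$. Substituting $z\mapsto z-\varpi^l\eta$ and adding $\varpi^la_j$ to $u_j$ replaces it by an error in $\varpi^{l+1}O[[z]]$. This process converges because $O[[z]]$ is $\varpi$-adically complete, and the claim follows. By the chain rule, \eqref{eq:limit} is preserved.

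\emph{The contradiction.} Put $\Psi=\varphi+\sum U_j\phi_j$ and $Q'=K[[U,z]]/(\p_z\Psi)$. Let $G'\in K[[U]]$ be the norm of $\Psi\in Q'$, and specialise $U$ to $u$. The $z_a$ are topologically nilpotent in $Q'\otimes O$, so $O[[z]]$ maps to this algebra. By \eqref{eq:limit}, $\Psi$ divides both $\pi^{2k+2}$ and $H$ there. Formula \eqref{eq:trace} and the theorem of Scheja and Storch are valid over $K$, so
\[
G'(u)\ne0,\qquad \frac{\p_jG'(u)}{G'(u)}=\Res\Bigl(\phi_j\frac H\Psi\Bigr)\in O .
\]
On the other hand $G'(0)=0$, so $G'$ is integral over the product of the maximal ideal and its Jacobian ideal \cite[\S7.1]{HS}. This gives $v(G'(u))>\min_jv(\p_jG'(u))$, a contradiction.
\end{proof}

We set $N=1+d\max_{k\le n}N(k,d)$ and
\[
\Omega=\{(y,t): G\ne0,\ \|\p_yG\|\le|G|\}.
\]

\begin{proposition}\label{prop:loj}
For every $\alpha\in\mathfrak A^N$, the function $\alpha/G$ is bounded on $\Omega$ near the origin.
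\end{proposition}

\begin{proof}
Otherwise the curve selection lemma gives an analytic arc in $\Omega$ tending to the origin along which $G/\alpha\to0$. It defines a local homomorphism $\OO\to V=\C[[s]]$ with
\[
\ord\alpha<\ord G<\infty,\qquad \p_{y_j}G/G\in V .
\]
Let $w=\ord\mathfrak A=\ell(T\otimes V)\ge1$. Then
\[
s^wQ_V\subset\Phi Q_V+\sum_jV\,\p_{y_j}\Phi .
\]
By \eqref{eq:trace}, the form $c\mapsto s^w\tr(c/\Phi)$ takes values in $V$. Hence $s^wH\in\Phi Q_V$ by Lemma \ref{lem:hess}.

Every local factor of $W=Q_V/\Phi Q_V$ now satisfies the hypotheses of Lemma \ref{lem:uniform}. The submodule of $W$ generated by the $d$ elements $\p_{y_j}\Phi$ therefore has length at most $(N-1)w$. Its colength is $w$, so
\[
\ord G=\ell(W)\le Nw\le\ord\alpha,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $\alpha=(\alpha_1,\dots,\alpha_d)$ with entries in $\mathfrak A^N$ whose restriction $\alpha^0$ to $t=0$ generates a reduction of $\fa^N$. Then $\ell(R/(\alpha^0))=N^de(\fa)$. A bound on colength is a Zariski open condition in a pencil. After multiplying $\alpha$ by a small generic constant, we may therefore assume that
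\begin{equation}\label{eq:pencil}
\ell\bigl(R/(\p_yg+\alpha^0)\bigr)\le N^de(\fa)
\end{equation}
and, by Proposition \ref{prop:loj}, that $\|\alpha\|<|G|$ on $\Omega$.

Let $\Omega_t$ be the slice of $\Omega$ in a small closed ball $\mathbb B$. By the ordinary \L ojasiewicz inequality for $g_t$, it does not accumulate on $X_t$. Hence it is compact, and we may assume $\Omega_0=\emptyset$. Moreover, $\Omega_t$ shrinks to the origin as $t\to0$. Indeed, at a limit point $y\ne0$ we would have $|g(y)|\ge\|\alpha^0(y)\|>0$, and so $y\in\Omega_0$.

On the boundary of $\Omega_t$ we have $\|\p_yg_t\|=|g_t|>\|\alpha\|$. By Rouch\'e's theorem, $\p_yg_t$ and $\p_yg_t+\alpha$ have the same number of zeros in $\Omega_t$, counted with multiplicity. The first number is $\mu(F)$ by \eqref{eq:siersma}. The second is bounded by \eqref{eq:pencil}, since these zeros tend to the origin. Proposition \ref{prop:lech} now gives
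\[
\mu(F)\le N^de(\fa)\le N^{n+1}(n+1)!\Bigl(1+\frac1n\Bigr)^n\cod(f).\qedhere
\]
\end{proof}

\section{Wave fronts of corank $1$}\label{sec:corank}

Let $f$ have corank at most $1$. It admits a stabilisation \cite[\S3]{MNO3}, and all singularities of its generating families are of type $A$. By Proposition \ref{prop:DM}, the number $\mu=\muF(f)$ equals $\ell(M_0)$ and is at least $\tau$. In this section we set $t=0$ and deform the matrix $B=B(y)$ instead of the wave front.

Let $E$ range over the small constant matrices of the same size as $B$. As in Proposition \ref{prop:DM}, the cokernel of $B(y)+E$ is free of rank $\mu$ over the space of these matrices. The space
\[
\{(y,[\omega],E): y\in\mathbb B,\ [\omega]\in\mathbb P^r,\ \omega\,(B(y)+E)=0\}
\]
is smooth, and it is proper over the space of matrices, which has the same dimension. Its fibres are the projectivisations of the cokernels. Outside a hypersurface it is therefore a covering whose fibres consist of $\mu$ points with distinct coordinates $y$.

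Put $E=sB'$, where $B'$ varies in a small ball disjoint from the tangent cone of that hypersurface. After extracting a root $\sigma$ of $s$, the covering over $s\ne0$ splits into sections $(p_i,[\omega_i])$, $1\le i\le\mu$. Each $p_i$ extends holomorphically to $\sigma=0$, with value $0$. Each $[\omega_i]$ is given by minors, so it extends meromorphically, and hence holomorphically at a generic $B'$. We fix such a $B'$ and write $B_s=B+sB'$.

Let $V=\C\{\sigma\}$, with its valuation $v$ normalised by $v(s)=1$. Lengths of $V$-modules are normalised in the same way. We have obtained distinct points $p_i\in\sigma V^d$ and rows $\omega_i\in V^{r+1}$, each with a unit entry, such that
\begin{equation}\label{eq:kernel}
\omega_iB_s(p_i)=0 .
\end{equation}
Their derivatives with respect to $B'$ also have entries in $V$. Choose a generic constant column $u\in\C^{r+1}$ and rescale the $\omega_i$ by units so that $\omega_iu=1$. Let $\varepsilon_i$ be the last entry of $\omega_i$, and set
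\[
\theta_i=v(\varepsilon_i),\qquad \rho_i=\min\{v(a(y)): a\in\fa,\ y\in p_i+sV^d\}.
\]
The next lemma says that these two numbers cannot both be small.

\begin{lemma}\label{lem:dichotomy}
We have $\rho_i+\frac12d^2(d+1)^2\theta_i\ge d^2$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon_i\ne0$. Regard $V$ as an $R$-algebra through $p_i$. Let $1\ge w_0\ge w_1\ge\cdots$ be the valuations of the elementary divisors of $W=Q_V/(\Phi,s)$, followed by zeros.

We first show that $w_0\ge1-\theta_i$. This is clear if $w_0=1$. Otherwise $s^{w_0}\in\Phi Q_V+sQ_V$ implies $s^{w_0}\in\Phi Q_V$, and in particular $g(p_i)\ne0$. Put $\xi=s^{w_0}\,s\,dp_i/ds$ and $c=\xi(\Phi)/\Phi\in Q_V$. By \eqref{eq:trace},
\[
B(p_i)(c,\xi)=\Bigl(0,\ s^{w_0}\,s\frac{d}{ds}\log g(p_i)\Bigr).
\]
The last entry has valuation $w_0$, because $v(g(p_i))>0$. Since $\omega_iB(p_i)\equiv0$ modulo $s$, we get $\theta_i+w_0\ge1$.

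The same congruence and Lemma \ref{lem:hess}, applied over $V/sV$, give $\varepsilon_iH=0$ in $W$. We claim that $\varepsilon_i^js^{w_j}W=0$ for all $j\ge1$. On a branch of corank $0$ this holds because $H=1$. A branch of corank $1$ contributes a factor $V\{z\}/I$, where $I=(\Phi,\p_z\Phi,s)$. Here $H=\p_z^2\Phi$, so the derivation $\varepsilon_i\p_z$ preserves $I$. As $s^{w_j}W$ is generated by $j$ elements, there is a polynomial $h(z)$ of degree at most $j$, with a unit coefficient in some degree $l$, such that $s^{w_j}h\in I$. Applying the derivation $l$ times gives $\varepsilon_i^ls^{w_j}h^{(l)}\in I$. Since $h^{(l)}$ is a unit, the claim follows.

Thus $w_j\ge w_0-j\theta_i\ge1-(j+1)\theta_i$. For $y\in p_i+sV^d$, the order of $\fa$ at $y$ is the length of $\coker A(y)$. Modulo $s$, this module is the quotient of $W$ by $d$ elements. Hence
\[
\rho_i\ge\sum_{j\ge d}w_j\ge\sum_{j=d+1}^{d+d^2}(1-j\theta_i)=d^2-\tfrac12d^2(d+1)^2\theta_i.\qedhere
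\]
\end{proof}

\begin{lemma}\label{lem:bezout}
For each $i$ there is $\Delta_i\in\C\{\sigma,y\}$ such that $\Delta_i(p_l)=0$ for $l\ne i$ and $v(\Delta_i(p_i))\le\rho_i+d$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} we can write $\omega_iB_s(y)=\sum_j(y_j-p_{ij})\beta_j(y)$, with rows $\beta_j$ satisfying $\beta_j(p_i)=\omega_i\p_{y_j}B(p_i)$. Delete from $B_s$ a row whose coefficient in $\omega_i$ is a unit, and append $\beta_1,\dots,\beta_d$. Let $D(y)$ be the resulting square matrix of size $r+d$, and put $\Delta_i=\det D$.

Let $l\ne i$. The rows of $B_s(p_l)$ are dependent, hence so are the $r$ remaining rows together with $\omega_iB_s(p_l)$. Since $p_l\ne p_i$, this gives a nontrivial relation among the rows of $D(p_l)$. Thus $\Delta_i(p_l)=0$.

Let $\mathcal R\subset V^{r+d}$ be the row module of $D(p_i)$. By \eqref{eq:kernel}, it contains all rows of $B_s(p_i)$. Differentiating \eqref{eq:kernel} with respect to $B'$ in a direction $\dot B$ gives
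\[
\dot\omega_iB_s(p_i)+\sum_j\dot p_{ij}\,\beta_j(p_i)+s\,\omega_i\dot B=0 .
\]
As $\dot B$ is arbitrary and $\omega_i$ has a unit entry, $\mathcal R$ contains $sV^{r+d}$. It therefore contains the rows of $A(y)$ for every $y\in p_i+sV^d$. Completing these $r$ rows with $d$ coordinate vectors multiplied by $s$, we see that $\Delta_i(p_i)$ divides $s^d$ times every maximal minor of $A(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corank}]
Put $x=1+2/d$, $\mathfrak j=\mathcal J(\fa^x)$ and $K=d(d+1)^2$. On the ball of radius $|s|$ centred at $p_i$ we have $|\fa|=O(|s|^{\rho_i})$. For $a\in\mathfrak j$, the integral of $|a|^2/|\fa|^{2x}$ over this ball tends to $0$ with $s$. The mean value inequality gives $|a(p_i)|\,|s|^d=o(|s|^{x\rho_i})$, that is, $v(a(p_i))>x\rho_i-d$. By Lemma \ref{lem:dichotomy},
\begin{equation}\label{eq:deep}
v\bigl(\varepsilon_i^Ka(p_i)\bigr)>\rho_i-d+\Bigl(K\theta_i+\frac{2\rho_i}{d}\Bigr)\ge\rho_i+d .
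\end{equation}

Let $P\subset V^\mu$ be the image of $\C\{\sigma,y\}$ under evaluation at $p_1,\dots,p_\mu$. Let $L\subset V^\mu$ be the image of $\C\{\sigma,y\}^{r+1}$ under $b\mapsto(\omega_i\,b(p_i))_i$. Since $\omega_iu=1$, we have $P\subset L$. By \eqref{eq:kernel}, $L$ is a quotient of $\coker B_s$, and the last basis vector maps to $\varepsilon=(\varepsilon_i)_i$. Hence $L/(\varepsilon P+\sigma L)$ is a quotient of $T_0$, so $L/\varepsilon P$ is generated by $\tau$ elements over $V$.

Let $\Lambda_j$ be the ideal $\varepsilon^j\mathfrak jV^\mu$ of $V^\mu$. Let $m_j$ be the minimal number of generators, over $V$, of the image of $P$ in $V^\mu/\Lambda_j$. Clearly $m_0\le\ell(R/\mathfrak j)$. By Lemma \ref{lem:bezout} and \eqref{eq:deep}, $P$ has rank $\mu$ and $\Lambda_K\subset\sigma P$, so $m_K=\mu$.

The image of $\varepsilon P$ in $V^\mu/\Lambda_{j+1}$ is generated by $m_j$ elements, so that of $L$ is generated by $m_j+\tau$ elements. Over a discrete valuation ring, passing to a submodule does not increase the number of generators. Therefore $m_{j+1}\le m_j+\tau$, and Proposition \ref{prop:lech} yields
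\[
\mu\le K\tau+\ell(R/\mathfrak j)\le\Bigl(d(d+1)^2+\Bigl(1+\frac2d\Bigr)^d\Bigl(1+\frac1n\Bigr)^n\Bigr)\tau .
\]
The second summand in the parentheses is $8$ for $d=2$, is less than $11$ for $d=3$, and is always less than $21$. It is thus at most $(d+1)^2$, and $\mu\le(d+1)^3\tau$.
\end{proof}

\section{The range of the Mond inequality}\label{sec:range}

Proposition \ref{prop:DM} requires the stable singularities to be quasihomogeneous. This stops being automatic at $n=7$, and at $n=8$ in corank $2$. We show that in these two dimensions the offending singularities cannot occur in a stabilisation of an unstable germ.

\begin{proposition}\label{prop:border}
Let $F$ be a stabilisation of $f$. Assume that some branch $i$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $d=8$ and $k_i\ge3$;
\item[(b)] $d=9$, $k_i=2$ and $\varphi_i$ has order at least $4$.
\end{enumerate}
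Then $f$ is stable.
\end{proposition}

\begin{proof}
Put $(k,m)=(3,3)$ in case (a) and $(k,m)=(2,4)$ in case (b).

\emph{The case $k_i=k$.} The variables $(z,y,t)$ range over $(\C^{12},0)$. Let $Z$ be defined by the ten derivatives of $\Phi_i$ in $z$ of order less than $m$. It contains the origin, so $\dim Z\ge2$. At a point of $Z$, take coordinates $\zeta$ on $\C^k$ centred at $z$. The space of $m$-jets in $\zeta$ has dimension $20$ in case (a) and $15$ in case (b), which is $d+k+k^2$ in both cases. By Euler's formula, the image of the Tjurina ideal in this space is spanned by the $\p_{z_a}\Phi_i$ and the $\zeta_b\p_{z_a}\Phi_i$.

Let $\Theta$ be the square matrix formed by these $k+k^2$ jets and those of the $\p_{y_j}\Phi_i$. By stability it is invertible on $Z\setminus\{0\}$. Since $\dim Z\ge2$, it is also invertible at $0$. For later use, we note what the invertibility of $\Theta$ at a point means. The space $Z$ is a smooth surface there, and $t$ is a submersion on it. The Taylor term of degree $m$ has a $\mathrm{GL}_k$-orbit of codimension $1$, and it moves transversally to this orbit along the fibre of $t$.

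The pullback of $Q/\Phi Q$ to $Z$ maps onto the $m$-jets modulo the Tjurina ideal. This quotient is free of rank $d$, with basis $\p_{y_j}\Phi_i$. On the other hand, $Q/\Phi Q$ is presented by the symmetric matrix of the form $\Res(\Phi ab)$. Over $Z$, the kernel of this matrix therefore contains a direct summand of rank $d$. In a suitable basis the matrix is the direct sum of a zero block of size $d$ and a square block $\Theta'$. By stability $\Theta'$ is invertible on $Z\setminus\{0\}$, and hence also at $0$. So the fibre of $Q/\Phi Q$ at the origin has dimension $d$ and is spanned by the $\p_{y_j}\Phi$. Thus $f$ is stable.

\emph{The case $d=8$ and $k_i\ge4$.} We show that this case does not occur. The source of the branch of $F$ is smooth of dimension $8$. Let $Z$ be its subspace defined by the minors of size $k_i-2$ of the symmetric matrix $\p_z^2\Phi_i$. It has codimension at most $6$. A singularity of corank at least $4$ has Tjurina number at least $11$, so the corank is exactly $3$ on $Z^*=Z\setminus\{0\}$. By the splitting lemma, the description above applies at every point of $Z^*$, which is therefore a smooth surface. Having the expected codimension, $Z$ is Cohen--Macaulay \cite{Kutz}, and hence normal.

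The kernel of $\p_z^2\Phi_i$ is a bundle $\mathcal K$ of rank $3$ on $Z^*$, and the third derivative of $\Phi_i$ is a cubic form on it. The quotient of the trivial bundle by $\mathcal K$ carries a nondegenerate quadratic form, so $(\det\mathcal K)^2$ is trivial. The Aronhold invariants $I_4$ and $I_6$ of the cubic have weights $4$ and $6$. They are thus functions on $Z^*$, and they extend to $Z$.

On the space of ternary cubics, the form $2I_4\,dI_6-3I_6\,dI_4$ vanishes along the orbits. It is nonzero at each cubic whose orbit has codimension $1$. Indeed, such a cubic is smooth or nodal, so it is equivalent to $z_2^2z_3-z_1^3-az_1z_3^2-bz_3^3$ with $(a,b)\ne0$. On this family, $I_4$ and $I_6$ are nonzero multiples of $a$ and $b$. By the transversality noted above,
\[
\eta=dt\wedge(2I_4\,dI_6-3I_6\,dI_4)
\]
has no zeros on $Z^*$.

Write $dt\wedge dI_6=\alpha\eta$ and $dt\wedge dI_4=\beta\eta$. The functions $\alpha$ and $\beta$ extend to $Z$ and satisfy $2I_4\alpha-3I_6\beta=1$, so one of them is a unit. Hence one of the maps $(t,I_6),(t,I_4)\colon Z\to\C^2$ is a local isomorphism on $Z^*$, and in particular finite. A punctured ball in $\C^2$ is simply connected and $Z$ is normal, so this map is an isomorphism of germs. But the equations of $Z$ have order at least $k_i-2\ge2$, so $Z$ has embedding dimension $8$. This is a contradiction.
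\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Assume first that $(n,k)$ is in the stated range. If $f$ is stable, both sides of \eqref{eq:mond} vanish, so let $f$ be unstable. By Arnold's classification \cite[Chapter 15]{AGV} and the semicontinuity of the Tjurina number, a nonsimple singularity is of one of three kinds:
\begin{itemize}
\item it has corank at least $3$ and Tjurina number at least $8$;
\item it has corank $2$, zero cubic part and Tjurina number at least $9$;
\item it has corank $2$, deforms to $J_{10}$ and has Tjurina number at least $10$.
\end{itemize}
The singularities over $(y,t)\ne0$ have Tjurina number at most $d$. If nonsimple ones accumulated at the origin, condition (a) or (b) of Proposition \ref{prop:border} would hold, and $f$ would be stable. Hence they are all simple, and Proposition \ref{prop:DM} applies.

For the converse, let $\varphi$ be one of the singularities
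\[
Q_{10}:\ z_1^2z_3+z_2^3+z_3^4,\qquad Z_{11}:\ z_1^3z_2+z_2^5 ,
\]
with Milnor number $m=10$ or $m=11$. Give $\varphi$ weight $1$. Let $\phi_1,\dots,\phi_m$ be a monomial basis of its Milnor algebra, with weights $w_j$, such that $\phi_m$ spans the socle. Then $w_m$ is $13/12$ or $16/15$, and $w_j<1$ for $j<m$. Put
\[
\Psi=\varphi+\sum_{j=1}^mu_j\phi_j .
\]
Let $h\in\OO_l$ have an isolated singularity, or let $l=0$ and $h=0$. Substituting $u_m=h(x)+t$ in $\Psi$ gives a generating family $\Phi$, with $y=(u_1,\dots,u_{m-1},x)$. It defines a germ $f$ with $n=m-2+l$, of corank $3$ or $2$ respectively, and an unfolding $F$.

The $\phi_j$ form a basis of $Q$, and Euler's formula gives $\Psi=\sum(1-w_j)u_j\phi_j$ modulo $(\p_z\Psi)$. The matrix of coefficients of $\phi_m$ in the products $\phi_i\phi_j$ is invertible, because $\phi_m$ spans the socle. Therefore
\[
T\cong\OO/(u_1,\dots,u_{m-1},\ h+t,\ \p_xh).
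\]
Thus $F$ is a stabilisation. If $l=0$, then $f$ is quasihomogeneous and $\cod(f)=1$. If $l\ge1$, then $\cod(f)=\tau(h)$, which can be any positive integer.

It remains to show that $\muF(f)=0$. Let $G'(u)$ be the norm of $\Psi$. By \eqref{eq:trace}, $\sum(1-w_j)u_j\p_jG'=mG'$. If $\muF(f)>0$, then \eqref{eq:siersma} and the curve selection lemma give an arc through $0$ along which $G'\not\equiv0$ and $\p_jG'=0$ for $j<m$. Along this arc,
\[
(1-w_m)u_m\p_mG'=mG',\qquad dG'=\p_mG'\,du_m .
\]
Hence $(1-w_m)\ord G'=m\ord u_m$. Both orders are finite and positive while $w_m>1$, so this is impossible. We have obtained counterexamples of corank $3$ for all $n\ge8$ and of corank $2$ for all $n\ge9$.
\end{proof}

\end{document}
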